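\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
\newcommand{\Real}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\st}{st}

\begin{document}
\title[Triangulations of definable maps]
{Triangulations of definable maps: a criterion in dimension two and non-locality in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f: X \to Y$ be a continuous map of compact sets, definable in an o-minimal structure over $\Real$.
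For $\dim Y \le 2$ we prove that $f$ is definably triangulable if and only if, at each point of $Y$, the fibers of $f$ degenerate along arcs in only finitely many ways, and also if and only if all germs of $f$ are definably triangulable.
For $\dim Y \ge 3$ we prove that no condition on the topological types of germs characterizes triangulability.
Namely, we construct a semi-algebraic map from the product of $S^4$ and a torus to $S^3$, each germ of which is semi-algebraically equivalent to a linear projection or to the quadratic Hopf map, and which cannot be triangulated even by arbitrary homeomorphisms.
Thus the topological form of Thom's principle, that maps without blow-up are triangulable, holds exactly for targets of dimension at most two.
The obstruction comes from the concordance group of the circle.
\end{abstract}
\maketitle

\section{Introduction}

Fix an o-minimal structure over $\Real$, such as that of semi-algebraic sets.
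Let $f: X \to Y$ be a continuous definable map between compact definable sets, with fibers $X_y:=f^{-1}(y)$.

\begin{definition}
The map $f$ is {\em topologically triangulable} if there are finite simplicial complexes $K$, $L$ and homeomorphisms $\phi: |K| \to X$, $\psi: |L| \to Y$ such that $\psi^{-1} f \phi$ is simplicial.
It is {\em definably triangulable} if $\phi$ and $\psi$ can be chosen definable.
It is {\em locally definably triangulable} if for every $x \in X$ definable open embeddings of neighbourhoods of $x$ and of $f(x)$ transform $f$ into a restriction of a simplicial map.
\end{definition}

If $\dim Y \le 1$ then $f$ is always definably triangulable \cite{Coste, Sh97}.
The blow-down map $(x,u) \mapsto (x,xu)$ shows that this fails for $\dim Y=2$.
Over the line of slope $c$ its fibers converge to the point $(0,c)$, so they approach the fiber over the origin in infinitely many ways.
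The next definition expresses this phenomenon in topological terms.

\begin{definition}\label{def:arcs}
An {\em arc at} $y_0 \in Y$ is a germ of a continuous definable map $\gamma: [0,\eps] \to Y$ with $\gamma(0)=y_0$.
Two arcs $\gamma, \gamma'$ at $y_0$ are {\em equivalent} if for small $t>0$ there is a definable family of homeomorphisms $h_t: X_{\gamma(t)} \to X_{\gamma'(t)}$ whose displacement $\|h_t\|:=\sup_x |h_t(x)-x|$ tends to $0$ with $t$.
An equivalence class is called a {\em degeneration} of $f$ at $y_0$.
\end{definition}

Our first result (Theorem~\ref{th:two}) solves the triangulation problem for $\dim Y \le 2$.
In this case $f$ is definably triangulable if and only if it has finitely many degenerations at each point, and if and only if it is locally definably triangulable.
There are no assumptions on the dimension or the singularities of $X$.

Our second result (Theorem~\ref{th:three}) is that triangulability is not a local property when $\dim Y \ge 3$.
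For all large $d$ we construct a semi-algebraic map $f: S^4 \times \T^d \to S^3$, where $\T^d$ is the torus, of any prescribed finite smoothness.
It is a submersion outside two tori. At each point of these tori it is semi-algebraically equivalent to the quadratic Hopf map
\begin{equation}\label{eq:hopf}
{\mathbb C}^2 \times \Real^d \to {\mathbb C} \times \Real, \qquad
(\xi_1,\xi_2,s) \mapsto (2\xi_1 \bar\xi_2,\ |\xi_1|^2-|\xi_2|^2).
\end{equation}
So $f$ has the same germs as a simplicial map, and it has finitely many degenerations at each point.
Nevertheless, $f$ is not even topologically triangulable.

\subsection*{History and Motivation}

Basu, Gabrielov and Vorobjov \cite{BGV} single out the lack of triangulations of maps to $\Real^m$, $m \ge 2$, as a source of difficulties in o-minimal topology, and offer their triangulations of monotone families as a substitute.
We take up the underlying question of which definable maps can be triangulated.

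Thom conjectured that proper stratified maps {\em sans \'eclatement}, now called Thom maps, are triangulable.
Hardt \cite{Hardt} triangulated proper light subanalytic maps, and Teissier \cite{Teissier} triangulated proper subanalytic maps after local blow-ups of the target.
Shiota proved Thom's conjecture in \cite{Sh00}; for the definable version see \cite{Sh10b}.
Thom's condition refers to limits of tangent spaces and, unlike triangulability, is not preserved by homeomorphisms.
It is natural to ask whether the absence of blow-up in a topological sense is enough.
Our results say that it is enough exactly when $\dim Y \le 2$.
Note that a map of closed manifolds whose singular germs are {\em smoothly} equivalent to (\ref{eq:hopf}) is a Thom map, and so is triangulable.

Chapter~IV of \cite{Sh97} treats conditions for triangulability, and compares local and global triangulations.
That chapter was not available to us for a detailed comparison, so we claim no priority for the equivalence of local and global triangulability in dimension two.
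A version of Lemma~\ref{le:horn} below is due to Shiota \cite{Sh10a}.
To our knowledge, the criterion by degenerations and the three-dimensional example are new.
The main outside tool for the criterion is the triangulation theorem of van den Dries and Ma\v{r}\'{\i}kov\'a \cite{DM}.

\subsubsection*{Relation to non-triangulable spaces}

Algebraic $K$-theory obstructs the triangulation of locally triangulable topological spaces \cite{AH80}, and the existence of mapping cylinder neighbourhoods in topologically stratified spaces \cite{HTWW}.
Definable sets are free of such phenomena.
Our example shows that they reappear for definable maps.
It uses a concordance of Hatcher and Wagoner \cite{HW}, and the device, familiar from bounded topology \cite{AH77, Hatcher}, of sliding a concordance along a line to obtain a loop of homeomorphisms.
Hilbert cube manifolds allow us to handle wild triangulations, as in Chapman's proof of the topological invariance of torsion \cite{Lectures}.

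\subsection*{Organization of the paper}

Section~\ref{sec:simplicial} contains two operations on triangulable maps.
In Section~\ref{sec:arcs} we study degenerations for targets of any dimension, and show that their finiteness implies a uniform form of triviality.
The two-dimensional criterion is proved in Section~\ref{sec:two}.
In Section~\ref{sec:conc} we show that a certain bundle over $S^2$ cannot be split by a family of hypersurfaces.
In Section~\ref{sec:three} we use this bundle to construct the non-triangulable map.

\section{Base change and gluing}\label{sec:simplicial}

\begin{convention}
In Sections~\ref{sec:simplicial}--\ref{sec:two} all sets, homeomorphisms and triangulations are definable, and ``triangulable'' means definably triangulable.
A map $f: X \to Y$ is continuous and definable, with $X \subset \Real^n$ and $Y$ compact.
It is {\em triangulable over} a compact set $S \subset Y$ if $f^{-1}(S) \to S$ is triangulable.
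Piecewise linear (PL) maps of compact polyhedra become simplicial after subdivision \cite{RS}, so it always suffices to make $f$ PL.
\end{convention}

\begin{proposition}[\cite{Coste}, Theorem~4.5; \cite{Sh10a}, Theorem~2.2]\label{pr:function}
For a continuous definable function $u$ on a compact set $X$, and finitely many subsets of $X$, there is a triangulation $\phi: |K| \to X$, compatible with the subsets, such that $u\phi$ is affine on each simplex.
\end{proposition}

\begin{notation}\label{not:join}
Let $g: K \to L$ be a simplicial map of locally finite complexes.
If $g(x)=y$ has barycentric coordinates $y_w$, where $w$ runs over the vertices of $L$, then grouping the vertices of $K$ by their images gives
$$x=\sum_w y_w x_w, \qquad x_w \in g^{-1}(w).$$
The point $x_w$ is defined, and depends continuously on $x$, where $y_w>0$.
If $y$, or any $x_w$, is replaced by another point of its open simplex, the sum remains in the open simplex containing $x$.
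\end{notation}

\begin{lemma}\label{le:join}
Let $g: K \to L$ be a simplicial map of finite complexes.
\begin{enumerate}[(i)]
\item
Let $u,u': Y' \to |L|$ be maps such that $u(z)$ and $u'(z)$ lie in the same open simplex for each $z$.
Then the pullbacks of $g$ by $u$ and $u'$ are homeomorphic over $Y'$, by a homeomorphism which is the identity over $\{u=u'\}$.
\item
Let $v$ be a vertex of $L$, and $h$ a homeomorphism of $g^{-1}(v)$ preserving each simplex.
Then $\widehat h(x):=x+y_v(h(x_v)-x_v)$ is a homeomorphism of $|K|$ over $|L|$ which extends $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) send $(z, \sum u(z)_w x_w)$ to $(z, \sum u'(z)_w x_w)$.
In both formulae the points $x_w$ are bounded, and their coefficients vanish where they are undefined.
Hence both maps are continuous.
Their inverses are given by formulae of the same kind.
\end{proof}

\begin{lemma}\label{le:base}
Let $f: X \to Y$ be triangulable, and let $f': X' \to Y'$ be its pullback by a map $u: Y' \to Y$.
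Then $f'$ is triangulable.
Moreover, there are finitely many subsets of $Y'$ such that, for every triangulation of $Y'$ compatible with them, some triangulation of $X'$ makes $f'$ PL.
\end{lemma}

\begin{proof}
Identify $f$ with a simplicial map $K \to L$, and take the pre-images by $u$ of the open simplices of $L$.
Let $Y'=|L'|$ be a compatible triangulation.
Then $u$ maps each open simplex $\sigma$ into an open simplex $c(\sigma)$, and $c$ preserves the face relation because $u$ is continuous.
Let $u'$ be the map, affine on the barycentric subdivision of $L'$, which sends the barycenter of $\sigma$ to the barycenter of $c(\sigma)$.
It also maps $\sigma$ into $c(\sigma)$.
The pullback by $u'$ is a subpolyhedron of $|L'| \times |K|$, and Lemma~\ref{le:join}~(i) identifies it with $X'$.
\end{proof}

\begin{lemma}\label{le:glue}
Let $\dim Y \le 2$.
If $Y$ is a finite union of compact sets over each of which $f: X \to Y$ is triangulable, then $f$ is triangulable.
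\end{lemma}

\begin{proof}
By Lemma~\ref{le:base} there is a triangulation $Y=|L|$ such that, for each closed triangle $T$ of $L$, the set $f^{-1}(T)$ has a triangulation $K_T$ on whose simplices $f$ is affine.
The set $f^{-1}(\partial T)$ is then a subcomplex $A_T$ of $K_T$.

Let $Z$ be the 1-skeleton of $L$, and $u$ a linear function which is injective on each edge.
Apply Proposition~\ref{pr:function} to the function $uf$ on $f^{-1}(Z)$, the pre-images of the simplices of $Z$, and the simplices of all $A_T$.
We get a triangulation $\phi$ of $f^{-1}(Z)$ such that $f\phi$ is affine on simplices.

Extend $\phi$ over the simplices $\sigma$ of $K_T \setminus A_T$ in the order of increasing dimension.
Suppose that $\partial\sigma$ is already triangulated by $\phi: |C| \to \partial\sigma$.
Adjoin the cone over $C$ with a new vertex $o$, and set
$\phi((1-t)x+to):=(1-t)\phi(x)+t b_\sigma$,
where $b_\sigma$ is the barycenter and the right-hand side is computed in $\sigma$.
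This triangulates $\sigma$.
Since $f$ is affine on $\sigma$, the map $f\phi$ is affine on the new simplices.
\end{proof}

\section{Degenerations along arcs}\label{sec:arcs}

In this section $\dim Y$ is arbitrary.
Fix $f: X \to Y$ and $y_0 \in Y$, and let $F:=X_{y_0}$.
For an arc $\gamma$ at $y_0$ and small $\eps>0$ put
$$P_\gamma:=\{(x,t) \in X \times [0,\eps]|\> f(x)=\gamma(t)\}.$$
We identify the level $t=0$ of $P_\gamma$ with $F$.
By uniform continuity, a level-preserving homeomorphism $P_\gamma \to P_{\gamma'}$ which is the identity on $F$ shows that $\gamma$ and $\gamma'$ are equivalent.

\begin{lemma}\label{le:countable}
If $f$ is locally definably triangulable, then it has at most countably many degenerations at $y_0$.
\end{lemma}

\begin{proof}
Cover $F$ by finitely many open sets $U_i \subset X$ on which $f$ is identified with a restriction of a simplicial map $g_i: K_i \to L_i$.
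After a subdivision, $y_0$ is a vertex $v_i$ of $L_i$.
Choose a triangulation $\mathcal T$ of $F$ compatible with the intersections of $F \cap U_i$ with the open simplices of $K_i$, and so fine that each closed star lies in some $U_i$.

We claim that a homeomorphism $h$ of $F$ preserving the simplices of $\mathcal T$ extends to a fiber-preserving homeomorphism over a neighbourhood of $y_0$.
Suppose that $h$ is the identity on the $(j-1)$-skeleton, and let $\sigma$ be a $j$-simplex.
The join of $h|_\sigma$ with the identity of the link of $\sigma$ extends by the identity to $F$.
It preserves $\mathcal T$ and fixes all other $j$-simplices.
So, by induction on $j$, every $h$ is a composition of $\mathcal T$-preserving homeomorphisms supported in closed stars.

We may therefore assume that $h$ is supported in a compact set $C \subset F \cap U_i$.
Extended by the identity, it is a simplex-preserving homeomorphism of $g_i^{-1}(v_i)$.
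The homeomorphism $\widehat h$ of Lemma~\ref{le:join}~(ii) moves only points with $x_{v_i} \in C$.
Over a small closed neighbourhood of $v_i$ these points form a compact subset of $U_i$.
Hence $\widehat h$ can be transferred to $X$, which proves the claim.

Given $\gamma$, use Proposition~\ref{pr:function} to choose a rational $\eps>0$ and a triangulation of $P_\gamma$, compatible with $\mathcal T$, for which $t$ is a simplicial map to the 1-simplex $[0,\eps]$.
Record $\eps$, the abstract complex, the values of $t$ at its vertices, and the subcomplex corresponding to each simplex of $\mathcal T$.
There are countably many possible records.
If $\gamma$ and $\gamma'$ have the same record, there is a level-preserving homeomorphism $P_\gamma \to P_{\gamma'}$ whose restriction $h$ to $F$ preserves $\mathcal T$.
Composing it with an extension of $h^{-1}$, we see that the arcs are equivalent.
\end{proof}

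Definition~\ref{def:arcs} imposes no uniformity on the homeomorphisms as the arcs vary.
The next theorem shows that uniformity is automatic.
Write $\rho(y):=|y-y_0|$.

\begin{theorem}\label{th:uniform}
Suppose that $f$ has at most countably many degenerations at $y_0$.
Then it has finitely many.
Moreover, there are arcs $\gamma_1, \ldots, \gamma_m$ at $y_0$ and, for $y \neq y_0$ near $y_0$, a definable index $j(y)$ and a definable family of homeomorphisms
$$h_y: X_{\gamma_{j(y)}(\rho(y))} \to X_y$$
such that $\|h_y\| \to 0$ as $y \to y_0$.
\end{theorem}

To prove it we view arcs as points over a larger field.
Let $R$ be the field of germs at $0^+$ of definable functions of $t$.
It is an elementary extension of our structure.
Let $V \subset R$ be the ring of bounded germs, and $\st: V \to \Real$ the limit map.
An arc at $y_0$ is a point $\gamma \in Y(R)$ with $\st\gamma=y_0$, and its fiber $X_\gamma$ is a subset of $V^n$.

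An $R$-definable homeomorphism $H$ between closed bounded subsets of $V^n$ is a {\em $V$-homeomorphism} if $\st x=\st x'$ is equivalent to $\st H(x)=\st H(x')$.
It then induces a homeomorphism $\st H$ of the standard parts, whose graph is the Hausdorff limit of the graphs of $H_t$.
Two arcs are equivalent exactly when there is a $V$-homeomorphism $H$ between their fibers with $\st H=\id$.

\begin{proposition}\label{pr:model}
\begin{enumerate}[(i)]
\item
{\rm (\cite{DM}, Theorems~1.2, 1.3.)}
In every elementary extension of $(R,V)$, each closed $V$-bounded set definable in the o-minimal language has a $V$-triangulation.
This is a $V$-homeomorphism onto a $V$-bounded complex such that the standard parts of the simplices form a complex over the residue field.
\item
{\rm (\cite{Dries97}.)}
The structure induced by $(R,V)$ on the residue field $\Real$ is the given o-minimal structure.
\item
{\rm (\cite{Dries05}.)}
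The Hausdorff limits of members of a definable family of compact subsets of a bounded set form a definable family.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
(1)\quad
Define the {\em type} of a $V$-triangulation to be its abstract complex, together with the relation ``having the same standard part'' on the vertices.
The simplicial isomorphism between two complexes of the same type induces a simplicial isomorphism of their standard parts, and so is a $V$-homeomorphism.

Fix a type and a definable family of maps.
The statement that some member of the family is a $V$-triangulation of $X_\gamma$ of this type is a first-order condition on $\gamma$ in $(R,V)$.
By Proposition~\ref{pr:model}~(i), each point of $Y$ in each elementary extension satisfies one of these conditions.
By the compactness theorem, finitely many conditions suffice.
Hence there are finitely many arcs $\delta_i$ and one definable family $\mathcal H$ such that, for every arc $\gamma$, some member of $\mathcal H(R)$ is a $V$-homeomorphism $X_{\delta_i} \to X_\gamma$ for some $i$.
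\medskip

\noindent(2)\quad
Fix $\delta=\delta_i$ and put $G:=\st X_\delta \subset F$.
Consider the embeddings $\st H: G \to F$, where $H \in \mathcal H(R)$ is a $V$-homeomorphism from $X_\delta$ onto the fiber of an arc at $y_0$.
By Proposition~\ref{pr:model}~(iii) they are members of a definable family.
The set $A$ of their parameters is definable in $(R,V)$, hence definable by Proposition~\ref{pr:model}~(ii).
Denote these embeddings by $k_a$, $a \in A$.

Say that a homeomorphism of $G$ {\em lifts} if it equals $\st E$ for a $V$-homeomorphism $E$ of $X_\delta$.
Write $a \sim b$ if $k_a(G)=k_b(G)$ and $k_a^{-1}k_b$ lifts.
Suppose that $k_a$ and $k_b$ are induced by $H: X_\delta \to X_\gamma$ and $H': X_\delta \to X_{\gamma'}$.
Then $E$ lifts $k_a^{-1}k_b$ if and only if
\begin{equation}\label{eq:witness}
H E (H')^{-1}: X_{\gamma'} \to X_\gamma
\end{equation}
induces the identity.
Thus $a \sim b$ if and only if $\gamma$ and $\gamma'$ are equivalent.
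In particular, $\sim$ has at most countably many classes.
\medskip

\noindent(3)\quad
We prove that $\sim$ is definable, and that the lifts $E$ can be taken in one definable family.
Triangulate the function $t$ on the closure of $P_\delta \setminus F$.
Its zero level $G$ acquires a triangulation $\mathcal S$.
By Lemma~\ref{le:join}~(ii), each homeomorphism $v$ preserving the simplices of $\mathcal S$ has a lift $\widehat v$, given by an explicit formula in $v$.

Put $u_e:=k_a^{-1}k_b$ for those $e=(a,b)$ with $k_a(G)=k_b(G)$.
Apply Hardt's triviality theorem \cite{Coste} to the constant family $G$ with the subsets $\sigma$ and $u_e(\sigma)$, $\sigma \in \mathcal S$.
It divides the parameters $e$ into finitely many definable pieces.
On a piece with a base point $e_0$ it gives a definable family of homeomorphisms $v_e$ of $G$ with
$$v_e(\sigma)=\sigma, \qquad v_e(u_{e_0}(\sigma))=u_e(\sigma) \qquad \text{for all } \sigma \in \mathcal S.$$
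Hence $u_e=v_e u_{e_0} w_e$, where $w_e$ also preserves the simplices of $\mathcal S$.
It follows that $u_e$ lifts if and only if $u_{e_0}$ does.
If $E_0$ lifts $u_{e_0}$, then $\widehat{v_e} E_0 \widehat{w_e}$ lifts $u_e$.
This proves both assertions.
\medskip

\noindent(4)\quad
By definable choice, $\sim$ has a definable set of representatives.
Being countable, this set is finite.
For each $i$ and each representative $b$ fix $H'$ and $\gamma'$ as in (2), and call the resulting arcs $\gamma_1, \ldots, \gamma_m$.
Every arc $\gamma$ is equivalent to one of them by means of (\ref{eq:witness}).
By (1) and (3), the values of (\ref{eq:witness}) at small $t>0$ belong to a definable family $\mathcal H'$ which does not depend on $\gamma$.

Let $\mu(y)$ be the infimum of the number $1$ and of the numbers $\|h\|$, where $h \in \mathcal H'$ is a homeomorphism $X_{\gamma_j(\rho(y))} \to X_y$ for some $j$.
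The function $\mu$ is definable, and tends to $0$ along every arc with $\rho(\gamma(t))=t$.
By the curve selection lemma, $\mu(y) \to 0$ as $y \to y_0$.
Definable choice now gives $j(y)$ and $h_y$ with $\|h_y\| \le \mu(y)+\rho(y)$.
\end{proof}

\section{Maps to two-dimensional sets}\label{sec:two}

\begin{theorem}\label{th:two}
Let $f: X \to Y$ be a continuous definable map of compact definable sets, with $\dim Y \le 2$.
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $f$ is definably triangulable.
\item $f$ is locally definably triangulable.
\item $f$ has at most countably many degenerations at each point of $Y$.
\item $f$ has finitely many degenerations at each point of $Y$.
\end{enumerate}
\end{theorem}

The homeomorphisms $h_y$ of Theorem~\ref{th:uniform} may be discontinuous in $y$ along finitely many curves.
The next two lemmas deal with the vicinity of these curves, and need no hypothesis on $f$.

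\begin{definition}
A {\em horn} is a set $\Theta=\{(t,u)|\> 0 \le t \le \eps,\ 0 \le u \le \varphi(t)\} \subset [0,1]^2$, where $\eps>0$, the function $\varphi$ is continuous and definable, $\varphi(0)=0$, and $\varphi(t)>0$ for $t>0$.
For $B \subset [0,1]^2 \times \Real^n$ we write $B_\Theta:=B \cap (\Theta \times \Real^n)$.
\end{definition}

\begin{lemma}\label{le:thin}
Let $B \subset [0,1]^2 \times \Real^n$ be bounded, with all fibers over $[0,1]^2$ of dimension at most $e$.
Then the closure of $B_\Theta$ has the same property for some horn $\Theta$.
\end{lemma}

\begin{proof}
Let $C:=\overline B$.
Since $\dim(C \setminus B) \le e+1$, only finitely many fibers of $C$ have dimension greater than $e$.
A short horn avoids all of them, except possibly the one over the origin.
As $C$ is compact, we can choose $\varphi$ so that $C_{(t,u)}$ lies in the $t$-neighbourhood of $C_{(t,0)}$ whenever $t>0$ and $u \le \varphi(t)$.
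Then the fiber of $\overline{B_\Theta}$ over the origin lies in the union of $B_{(0,0)}$ and the limit of $C_{(t,0)}$ as $t \searrow 0$.
This limit is contained in the frontier of a set of dimension at most $e+1$, so its dimension is at most $e$.
\end{proof}

\begin{lemma}[cf.\ \cite{Sh10a}]\label{le:horn}
Every map $f: X \to [0,1]^2$ is triangulable over some horn.
\end{lemma}

\begin{proof}
Passing to the graph, assume that $X \subset [0,1]^2 \times \Real^n$ and $f$ is the projection.
We prove by induction on $n$ that the triangulation exists and can be made compatible with given subsets $X_1, \ldots, X_k \subset X$.
For $n=0$ this is the triangulation theorem for sets.

Let $n>0$.
Apply Lemma~\ref{le:thin} to the union of the fiberwise boundaries in $\Real^n$ of $X, X_1, \ldots, X_k$.
Over a horn $\Theta$ we get a compact set $B \subset X_\Theta$ which contains these boundaries and has fibers of dimension less than $n$.
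Let $D$ be the set of pairs $(y,\nu) \in \Theta \times S^{n-1}$ such that $B_y$ contains a segment of direction $\nu$.
By the good directions lemma (\cite{Dries}, Chapter~7), the fibers of $D$ have dimension less than $n-1$.
By Lemma~\ref{le:thin}, after shrinking $\Theta$ the same holds for $\overline D$.
Choose $\nu$ outside the fiber of $\overline D$ over the origin, and shorten $\Theta$ so that $\Theta \times \{\nu\}$ misses $D$.

The projection $\pi: \Theta \times \Real^n \to \Theta \times \Real^{n-1}$ along $\nu$ is now finite-to-one on the compact set $B$.
Partition $\pi(X_\Theta)$ so that, over each part, $B$ is a union of disjoint graphs of continuous functions, while $X$ and the $X_i$ are unions of these graphs and of bands between them.
By the inductive hypothesis, after shrinking $\Theta$ again, $\pi(X_\Theta) \to \Theta$ has a triangulation compatible with the partition.
These are the data of the lifting step in the usual proof of the triangulation theorem (\cite{Coste}, Theorems~4.4 and~4.5).
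That step gives a triangulation of $X_\Theta$, compatible with the $X_i$, for which $\pi$ is PL.
Then $f$ is PL too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma~\ref{le:countable}.
Statements (iii) and (iv) are equivalent by Theorem~\ref{th:uniform}.

Assume (iv).
By Lemma~\ref{le:glue} and the compactness of $Y$, it suffices to cover a neighbourhood of each $y_0 \in Y$ by finitely many compact sets over which $f$ is triangulable.
Take $\gamma_j$, $j(y)$ and $h_y$ from Theorem~\ref{th:uniform}.
A punctured neighbourhood of $y_0$ has a finite partition such that, over each part, $j(y)$ is constant and $(y,x) \mapsto h_y(x)$ is continuous (\cite{Dries}, Chapter~6, \S 2).
Triangulate $Y$ compatibly with this partition and with $\{y_0\}$.
Over each closed edge $f$ is triangulable by Proposition~\ref{pr:function}.

Identify a triangle having the vertex $y_0$ with $\{t,u \ge 0,\ t+u \le 1\}$, so that $y_0$ is the origin.
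By Lemmas~\ref{le:horn} and~\ref{le:base}, for suitable $\varphi$ and small $\eps$ the map $f$ is triangulable over the horn $\{t \le \eps,\ u \le \varphi(t)\}$ and over its mirror image $\{u \le \eps,\ t \le \varphi(u)\}$.
It remains to treat
$$S:=\{(t,u)|\> \varphi(u) \le t \le \eps,\ \varphi(t) \le u \le \eps\}.$$
The set $S \setminus \{y_0\}$ lies in the open triangle, so $j(y)=j$ is constant on it.
Put $h_{y_0}:=\id$ and consider the bijection
$$\{(y,x) \in S \times X|\> f(x)=\gamma_j(\rho(y))\} \to f^{-1}(S), \qquad (y,x) \mapsto h_y(x).$$
It is continuous over $S \setminus \{y_0\}$ by the choice of the partition, and over $y_0$ because $\|h_y\| \to 0$.
Its source is compact, so it is a homeomorphism over $S$.
The source is the pullback by $\rho$ of the function $t$ on $P_{\gamma_j}$.
Hence $f$ is triangulable over $S$, by Proposition~\ref{pr:function} and Lemma~\ref{le:base}.
\end{proof}

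\section{Concordances and splittings of bundles}\label{sec:conc}

From now on sets and maps are not assumed to be definable unless we say so.
Let $\T \subset {\mathbb C}$ be the unit circle, $I:=[0,1]$, and $Q$ the Hilbert cube.

A {\em concordance} of a compact space $W$ is a homeomorphism of $W \times I$ which is the identity on $W \times \{0\}$.
It is {\em trivial} if a path of concordances joins it to the identity.
A {\em smooth} concordance $\beta$ of a compact manifold $N$ is a diffeomorphism of $N \times I$ which is the identity near $(N \times \{0\}) \cup (\partial N \times I)$ and has the form $\beta_1 \times \id$ near $N \times \{1\}$.
Its {\em dual} is $\bar\beta:=(\beta_1^{-1} \times \id)\,\iota\beta\iota$, where $\iota$ is the reflection of $I$.

\begin{proposition}\label{pr:HW}
Let $d$ be sufficiently large.
\begin{enumerate}[(i)]
\item
{\rm (\cite{HW}, \cite[\S\S 3, 4]{Hatcher}, \cite{Igusa}.)}
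For $N=\T \times D^{d-1}$ and for $N=\T^d$, the group of isotopy classes of smooth concordances of $N$ is $\Z_2[\pi_1 N]/(\Z_2 \cdot 1)$.
This identification is compatible with the inclusion $\T \times D^{d-1} \subset \T \times \T^{d-1}$, and duality acts by inversion in $\pi_1 N$.
\item
{\rm (\cite{Hatcher}, \cite{Chapman}.)}
If the class of a smooth concordance $\beta$ of $\T^d$ is non-zero, then $\beta \times \id_Q$ is a non-trivial concordance of $\T^d \times Q$.
\end{enumerate}
\end{proposition}

Item (ii) combines two facts. In high dimensions the groups of components of the smooth, PL and stable PL concordance spaces agree, and Chapman's theorem identifies the last group with that of $N \times Q$.

\begin{lemma}\label{le:alpha}
For large $d$ and $1 \le r<\infty$ there is a semi-algebraic $C^r$ diffeomorphism $\alpha$ of $\T \times \Real^d$, supported in $\T \times (-1,1)^d$, with the following properties.
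\begin{enumerate}[(i)]
\item
Embed $\Real^{d-1}$ smoothly in $\T^{d-1}$, and use the last coordinate of $\Real^d$ to regard $\alpha$ as a concordance of $\T \times \T^{d-1}$.
Then $\alpha \times \id_Q$ is non-trivial.
\item
There is a semi-algebraic $C^r$ diffeomorphism $\Psi$ of $\T \times \Real^d \times I$, supported in $\T \times (-1,1)^d \times I$, which equals $\alpha \times \id$ near the level $0$ and the identity near the level $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ generate $\pi_1 \T$, and let $\beta$ be a smooth concordance of $N=\T \times D^{d-1}$ with the class $x$.
Let $\beta$ act on each radius of the unit disk in $\Real^2$, with the level $1$ at the center.
Extending by the identity, we get a diffeomorphism of $N \times \Real^2$.
Let $\alpha$ be its restriction to $N \times \Real \times \{0\}$, extended by the identity to $\T \times \Real^d$.
Its restriction over the upper half-plane, made a product near the boundary, gives $\Psi$.

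The diffeomorphism $\alpha$ consists of $\beta$ followed by its mirror image.
Its class as a concordance is therefore $[\beta]+[\bar\beta]=x+x^{-1}$.
This class is non-zero for $\T^d$, so (i) follows from Proposition~\ref{pr:HW}.

Finally, approximate in the $C^1$ topology first $\alpha$, and then $\Psi$ relative to its two ends, by semi-algebraic $C^r$ maps.
This is done by polynomial approximation, semi-algebraic $C^r$ bump functions, and radial retraction to $\T$.
Close approximations are diffeomorphisms isotopic to the original ones.
\end{proof}

We will use four known results on Hilbert cube manifolds ($Q$-manifolds), stated in the generality that we need.

\begin{proposition}\label{pr:Q}
\begin{enumerate}[(i)]
\item
{\rm (Splitting theorem, \cite{Lectures}.)}
Let $P$ be a locally finite polyhedron homeomorphic to $\T^{d-1} \times \Real$.
For some $m$ there is a compact, PL bicollared subpolyhedron $A \subset P \times I^m$ which separates the two ends, and whose inclusion is a homotopy equivalence.
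\item
{\rm (\cite{CF}.)}
If $M$ is a compact metric space and $M \to S^2$ is a Hurewicz fibration with ANR fibers, then $M \times Q \to S^2$ is a locally trivial bundle of $Q$-manifolds.
\item
{\rm (Isotopy extension, \cite{FV} with \cite[\S 6]{Siebenmann}.)}
Let $e_b: U \to Z$ be a continuous family of open embeddings of $Q$-manifolds, parametrized by a closed disk with a base point $b_0$, and let $C \subset U$ be compact.
There is a continuous family of homeomorphisms $\Phi_b$ of $Z$, with a common compact support, such that $\Phi_{b_0}=\id$ and $\Phi_b e_{b_0}=e_b$ on $C$.
\item
{\rm (\cite{Lectures}.)}
Let $H$ be a compact $Q$-manifold containing $W=\T^d \times Q$ as a collared subset, the inclusion being a homotopy equivalence.
Then the identity of $W=W \times \{0\}$ extends to a homeomorphism $W \times I \to H$.
\end{enumerate}
\end{proposition}

Item (iv) follows from the vanishing of the Whitehead group of $\Z^d$, the classification of compact $Q$-manifolds by simple homotopy type, and unknotting of $Z$-sets.

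\begin{definition}
Let $E \to S^2$ be a bundle whose fiber is the product of $\Real$ and a compact connected space.
A {\em splitting} of $E$ is a compact set $M \subset E$ with the following properties.
\begin{enumerate}[(a)]
\item
The inclusion of $M=M \times \{0\}$ extends to an open embedding $M \times \Real \to E$ over $S^2$.
\item
For each $b \in S^2$ the set $M_b$ separates the ends of $E_b$, and the inclusion $M_b \to E_b$ is a homotopy equivalence.
\end{enumerate}
\end{definition}

\begin{notation}\label{not:E}
Write $S^2=D_+ \cup D_-$, with the equator $\{e^{2\pi i\theta}\}=\T$.
Let $a$ be a homeomorphism of $\T^d \times \Real$ supported in $\T^d \times (0,1)$.
Let $a_u$ be its translate supported in $\T^d \times (u,u+1)$, and $\omega_\theta$ the rotation of the first circle of $\T^d$ by the angle $2\pi\theta$.
Denote by $E(a) \to S^2$ the bundle with the fiber $\T^d \times \Real$ whose transition map from $D_+$ to $D_-$ is
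$$\ell_\theta:=\omega_\theta \circ \prod_{k \in \Z} a_{\theta+k}.$$
The factors of the product have disjoint supports.
\end{notation}

\begin{theorem}\label{th:nosplit}
If $E(a) \times I^m \to S^2$ has a splitting for some $m$, then $a \times \id_Q$ is a trivial concordance of $\T^d \times Q$.
\end{theorem}

\begin{proof}
(1)\quad
Let $M$ be a splitting.
By (a), an open neighbourhood $U$ of $M$ has a retraction $q: U \to M$ over $S^2$.
In particular, the fibers of $M$ are ANRs.
Trivialize the ambient bundle over a neighbourhood $O$ of a point of $S^2$.
Since $M$ is compact, for small $O$ the conditions $(b,x) \in M$ and $b,b' \in O$ imply $(b',x) \in U$.
A path $b(t)$ in $O$ then has the lift $q(b(t),x)$ starting at $(b(0),x) \in M$, and this lift depends continuously on the data.
So $M \to S^2$ is locally, hence globally, a Hurewicz fibration.
By Proposition~\ref{pr:Q}~(ii), $M \times Q$ is a bundle, and so it is trivial over $D_+$ and $D_-$.
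\medskip

\noindent(2)\quad
Multiply everything by $Q$, absorbing $I^m$ and keeping the names of the maps.
Put $W:=\T^d \times Q$ and $Z:=W \times \Real$, and let $\tau$ be the last coordinate of $Z$.
For $b \in D_\pm$ let $S^\pm_b \subset Z$ be the set $M_b \times Q$, read in the trivialization over $D_\pm$.
On the equator we have $\ell_\theta(S^+_\theta)=S^-_\theta$.

Apply Proposition~\ref{pr:Q}~(iii) to the bicollars from (a), with the base point $\theta=0$.
We get homeomorphisms $\Phi^\pm_b$ of $Z$, $b \in D_\pm$, such that $\Phi^\pm_0=\id$ and $\Phi^\pm_b(S^\pm_0)=S^\pm_b$.
Choose an integer $n \ge 1$ such that their supports and all the sets $S^\pm_b$ lie in $\{\tau>-n\}$.
For $0 \le \theta \le 1$ define
$$g_\theta:=(\Phi^-_\theta)^{-1} \circ \omega_\theta \circ \prod_{k \ge -n-1} a_{\theta+k} \circ \Phi^+_\theta .$$
The omitted factors of $\ell_\theta$ are supported in $\{\tau<-n\}$, so $g_\theta(S_0^+)=S_0^-$.
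On $\{\tau \le -n-1\}$ we have $g_\theta=\omega_\theta$.
Finally, $g_0=\prod_{k \ge -n-1}a_k$ and $g_1=\prod_{k \ge -n}a_k$.
Thus $g_1^{-1}g_\theta$ is a path from $a_{-n-1}$ to the identity, which preserves $S:=S^+_0$ and equals $\omega_\theta$ on $\{\tau \le -n-1\}$.
\medskip

\noindent(3)\quad
The set $S$ is connected and bicollared, and separates the ends.
So its complement has two components, each containing one half of the bicollar.
Let $Z'$ be the closure of the component containing the lower end.
By (b), $S$ is a deformation retract of $Z$.
Retracting the other component to $S$ shows that $Z'$ is a retract of $Z$.
Hence the inclusion $Z' \to Z$ has both a right and a left homotopy inverse, and is a homotopy equivalence.
It follows that the inclusion of $W \times \{-n\}$ in the compact $Q$-manifold $Z' \cap \{\tau \ge -n\}$ is a homotopy equivalence.

By Proposition~\ref{pr:Q}~(iv), we can identify $H:=Z' \cap \{\tau \ge -n-1\}$ with $W \times [-n-1,0]$ by a homeomorphism which is the identity on $W \times [-n-1,-n]$.
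The path $g_1^{-1}g_\theta$ preserves $H$.
Let $\omega_\theta$ act on $H$ by means of this product structure.
Then $\omega_{-\theta}\,g_1^{-1}g_\theta$ is a path of concordances from $a_{-n-1}$ to the identity.
The concordance $a_{-n-1}$ is $a \times \id_Q$ extended by the identity to a longer interval, so $a \times \id_Q$ is trivial.
\end{proof}

\section{A locally triangulable map which is not triangulable}\label{sec:three}

Let $\eta: S^3 \to S^2$ be the Hopf map.
For a subset $C$ of a unit sphere, let $\Sigma C$ be its suspension, consisting of the points $[z,t]:=(\sqrt{1-t^2}\,z,\,t)$ with $z \in C$ and $|t| \le 1$.
The points with $t=\pm 1$ are its {\em poles}.
Put $F:=\T^d$ and
$$f_0: S^4 \times F \to S^3, \qquad f_0([z,t],s):=[\eta(z),t].$$
The germs of $f_0$ over the poles are semi-algebraically equivalent to (\ref{eq:hopf}), and all its other germs are submersions.
The map $\eta$ is semi-algebraically trivial over $D_+$ and $D_-$, so it is definably triangulable by Lemma~\ref{le:glue}.
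Hence so are its suspension and the map $f_0$.

\begin{theorem}\label{th:three}
For all sufficiently large $d$ and all $1 \le r<\infty$ there is a semi-algebraic $C^r$ map $f: S^4 \times \T^d \to S^3$, which is a submersion outside the two tori $\{{\rm pole}\} \times \T^d$, with the following properties.
\begin{enumerate}[(i)]
\item
The source is the union of two semi-algebraic open sets $U_1,U_2$ admitting semi-algebraic open topological embeddings $\phi_i: U_i \to S^4 \times \T^d$ with $f_0\phi_i=f|_{U_i}$.
In particular, $f$ is locally definably triangulable, and has finitely many degenerations at each point.
\item
The target is the union of two closed balls over each of which $f$ is definably triangulable.
The pullback of $f$ by any continuous definable map from a compact definable set of dimension at most two is definably triangulable.
\item
The map $f$ is not topologically triangulable.
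Neither is $f \times \id_P$, for any non-empty compact polyhedron $P$.
\end{enumerate}
\end{theorem}

We obtain $f$ by cutting $f_0$ over a 2-sphere through the poles and gluing it back with the help of $\alpha$.
After the construction, two lemmas establish its local and its global properties.

Let $\chi: \Real^d \to F$ be the embedding given in each coordinate by $w \mapsto (1+iw)/(1-iw)$.
For $c \in F$ and $\lambda>0$, transfer $\alpha$ to $\T \times F$ by the embedding $(z,w) \mapsto (z,\,c\cdot\chi(\lambda w))$, and extend it by the identity.
Call the result $\alpha_{c,\lambda}$.
Measure distances in $F$ by the maximal difference of angles.
Then $\alpha_{c,\lambda}$ is supported within the distance $2\lambda$ from $c$, and changes the $F$-coordinate by at most $4\lambda$.
Put $\lambda(t):=(1-t^2)/100$.

The standard semi-algebraic trivializations $D_\pm \times \T$ of $\eta$ have the transition map $z \mapsto \zeta z$ over the point $\zeta \in \T$ of the equator.
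Let $X_\pm:=\Sigma(D_\pm \times \T) \times F$.
Given a semi-algebraic loop $c: \T \to F$, glue $X_+$ to $X_-$ along $\Sigma(\T \times \T) \times F$ by the map which preserves $\zeta$ and $t$, and acts on $(z,s) \in \T \times F$ by
\begin{equation}\label{eq:gluing}
(z,s) \mapsto (\zeta z',s'), \qquad (z',s'):=\alpha_{c(\zeta),\lambda(t)}(z,s).
\end{equation}
Since $\lambda(t) \to 0$ at the poles, this map extends continuously by the identity of $\{{\rm pole}\} \times F$.
The result is a compact semi-algebraic set $X^c$ (\cite{Dries}, Chapter~10) with a continuous semi-algebraic map $f_c: X^c \to S^3$.
We will use the loop
$$c(\zeta):=(1, \ldots, 1, -\zeta).$$

\begin{lemma}\label{le:local}
The set $X^c$ is covered by two semi-algebraic open sets, each of which is semi-algebraically homeomorphic over $S^3$ to an open subset of the source of $f_0$.
\end{lemma}

\begin{proof}
Let $s_1$ be the first coordinate of $F$.
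On $U_1:=\{{\rm Re}\,s_1<1/2\}$ the map (\ref{eq:gluing}) is the gluing map of $f_0$.
So $U_1$ is of the required kind.

Let $c'(\zeta):=(-1,1, \ldots, 1,-\zeta)$.
For the same reason, the set $U':=\{{\rm Re}\,s_1>-1/2\} \subset X^{c'}$ is of the required kind.
Choose a semi-algebraic collar $\T \times I$ of the equator in $D_+$, with coordinates $(\zeta,v)$, where $v=0$ on the equator.
Choose also a semi-algebraic homotopy $c_v$ from $c_0=c'$ to $c_1=c$.
Over the collar act on the fibers of $X_+$ by
$$\alpha_{c_v(\zeta),\lambda(t)}^{-1} \circ \alpha_{c(\zeta),\lambda(t)},$$
and use the identity on the rest of $X_+$ and on $X_-$.
This respects the gluings, and defines a semi-algebraic homeomorphism $X^c \to X^{c'}$ over $S^3$.
It changes $s_1$ by less than $1/10$.
Hence $U_1$ and the pre-image $U_2$ of $U'$ cover $X^c$.
\end{proof}

\begin{lemma}\label{le:global}
For a non-empty compact polyhedron $P$, the map $f_c \times \id_P$ is not topologically triangulable.
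\end{lemma}

\begin{proof}
(1)\quad
Let $\widetilde F:=\T^{d-1} \times \Real$ be the covering of $F$ given by $s_d=e^{2\pi i\tau}$.
Lifting (\ref{eq:gluing}), we glue the sets $\widetilde X_\pm:=\Sigma(D_\pm \times \T) \times \widetilde F$ into an infinite cyclic covering $\widetilde X$ of $X^c$.
For $|t|<1$ let $B_t \subset S^3$ be the 2-sphere at the height $t$.
The lifts of $c(e^{2\pi i\theta})$ have $\tau \in \theta+1/2+\Z$.
Therefore the part of $\widetilde X$ over $B_t$ is the bundle $E(a)$ of Notation~\ref{not:E}, where $a$ is a rescaled copy of $\alpha$.
By Lemma~\ref{le:alpha}~(i) and Theorem~\ref{th:nosplit}, no bundle $E(a) \times I^m$ has a splitting.
We show that a triangulation produces a splitting for $t$ close to $1$.
\medskip

\noindent(2)\quad
Suppose that $X^c \times P=|K|$, $S^3 \times P=|L|$, and $f_c \times \id_P$ is simplicial.
Fix a point of $P$, and so regard $X^c$ and $S^3$ as subsets of $|K|$ and $|L|$.
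After a subdivision, the pole $t=1$ is a vertex $v$ of $L$.
Let $O$ be its open star.
Lift $K$ to $\widetilde X \times P$, and let $g$ be the resulting simplicial map to $L$.
Then $\widetilde F=g^{-1}(v)$ is a subcomplex.

Apply Proposition~\ref{pr:Q}~(i) to this polyhedral structure on $\widetilde F$.
We get $A \subset \widetilde F \times I^m$ with a PL bicollar $A \times [-1,1]$.
In Notation~\ref{not:join}, define the retraction
$$p: g^{-1}(O) \times I^m \to \widetilde F \times I^m, \qquad p(x,q):=(x_v,q).$$
Triangulate the bicollar so that its last coordinate is affine on simplices, and each open simplex projects into an open simplex of $\widetilde F$.
Choose an open interval $J \subset (-1,1)$ containing no value of the last coordinate at a vertex, and fix $j_0 \in J$.
Replace $A$ by the parallel copy $A \times \{j_0\}$.

By Lemma~\ref{le:join}~(i), there is a homeomorphism of $A \times J$ onto itself, preserving the coordinate in $J$, of the form $(e,j) \mapsto \phi_j(e)$, such that $\phi_{j_0}(e)=e$ and $\phi_j(e)$ stays in the open simplex of $e$.
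For $(x,q) \in p^{-1}(A)$ and $j \in J$ write $\phi_j(x_v,q)=(x'_v,q')$.
The points $x_v$ and $x'_v$ lie in the same open simplex of $\widetilde F$.
Hence the formula
$$((x,q),j) \mapsto (x+y_v(x'_v-x_v),\ q')$$
defines a homeomorphism
\begin{equation}\label{eq:collar}
p^{-1}(A) \times J \to p^{-1}(A \times J)
\end{equation}
over $O$ and over $J$.
Its inverse is given by the same formula with $\phi_j^{-1}$ in place of $\phi_j$.
\medskip

\noindent(3)\quad
Take $t$ so close to $1$ that $B_t \subset O$.
Let $E=E(a) \times I^m$ be the part of $\widetilde X \times I^m$ over $B_t$, and put $M:=E \cap p^{-1}(A)$.
By (\ref{eq:collar}), $M$ has property (a) of a splitting.

Let $s: \widetilde X_\pm \times I^m \to \widetilde F \times I^m$ be the projections.
They agree with $p$ over the pole.
Both $p$ and $s$ commute with the covering translations, which act on $\widetilde X_\pm$ with compact quotients.
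So $p$ and $s$ become uniformly close on $E$ as $t \to 1$.
In particular, $M$ is compact.
The pre-images by $p$ of the two sides of $A$ contain the two ends of each fiber $E_b$, so $M_b$ separates the ends.

Choose open intervals $j_0 \in J_1 \subset J_2 \subset J_3 \subset J_4 \subset J$, each containing the closure of the preceding one.
For $t$ close to $1$, in every fiber $E_b$ we have
$$p^{-1}(A \times J_1) \subset s^{-1}(A \times J_2) \subset p^{-1}(A \times J_3) \subset s^{-1}(A \times J_4).$$
By (\ref{eq:collar}), the first and the third of these sets have $M_b$ as a deformation retract.
The second and the fourth are $\T \times A \times J_2$ and $\T \times A \times J_4$.
Thus both compositions of two consecutive inclusions are homotopy equivalences, and hence all three inclusions are.
The inclusion of $\T \times A \times J_2$ in $E_b=\T \times \widetilde F \times I^m$ is a homotopy equivalence by the choice of $A$.
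So $M_b \to E_b$ is a homotopy equivalence, and $M$ is a splitting.
This contradicts (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
The map $f_c$ satisfies (i) by Lemmas~\ref{le:local} and~\ref{le:countable} and Theorem~\ref{th:uniform}.
It satisfies (iii) by Lemma~\ref{le:global}.
Over each of the balls $\Sigma D_\pm$ it coincides with $f_0$, so (ii) follows from Lemmas~\ref{le:base} and~\ref{le:glue}.
It remains to identify the source and to make the map smooth.

Take the collar $\T \times I \subset D_+$ to be of class $C^r$.
Over this collar, for each $\zeta$ and $t$, act on the coordinates $(z,s,v)$ of $X_+$ by the copy of $\Psi$ (Lemma~\ref{le:alpha}) with the center $c(\zeta)$ and the scale $\lambda(t)$.
Use the identity on the rest of $X_+$ and on $X_-$.
This turns (\ref{eq:gluing}) into the gluing map of $f_0$, and so defines a semi-algebraic homeomorphism $\Xi: X^c \to S^4 \times F$.
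The map $f_1:=f_c\,\Xi^{-1}$ equals $f_0$ outside the collar and near its boundary.
Inside the collar it is the composition of $f_0$ with a $C^r$ diffeomorphism.
Hence $f_1$ is a $C^r$ submersion outside the two polar tori.

Let $\kappa$ be a semi-algebraic homeomorphism of $S^3$ which only reparametrizes $t$, is a $C^r$ diffeomorphism outside the poles, and has the form $y \mapsto |y|^{2l}y$ in the standard charts at the poles.
By the {\L}ojasiewicz inequality, in these charts the derivatives of $f_1$ of order at most $r$ are bounded by a negative power of $|f_1|$.
So $f:=\kappa f_1$ is of class $C^r$ for large $l$.
The same reparametrization $\kappa'$ of $S^4 \times F$ satisfies $\kappa f_0=f_0\kappa'$, and therefore $f$ inherits (i)--(iii).
\end{proof}

Taking $P$ to be a cube in Theorem~\ref{th:three}, and using Theorem~\ref{th:two}, we obtain the following.

\begin{corollary}
Let $k \ge 1$.
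Each of the following statements about continuous definable maps $f: X \to Y$ of compact sets with $\dim Y=k$ is true if and only if $k \le 2$.
\begin{enumerate}[(i)]
\item Every locally definably triangulable map is definably triangulable.
\item Every locally definably triangulable map is topologically triangulable.
\item Every map with finitely many degenerations at each point is topologically triangulable.
\end{enumerate}
\end{corollary}

\begin{remark}
We have not obtained a necessary and sufficient condition for $\dim Y \ge 3$.
Since $f$ and $f_0$ have the same germs up to semi-algebraic homeomorphisms, any such condition has to involve more than the topological types of germs.
We do not know the least possible dimension of the source in an example of this kind, nor whether there is a polynomial example.
\end{remark}

\end{document}
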